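\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\sR}{\mathscr R}
\newcommand{\sP}{\mathscr P}
\newcommand{\hl}{\widehat\lambda}

\begin{document}
\title{Dirac Points in High-Contrast Dielectric Honeycomb Structures: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the results of Huang, Li and Liu on a honeycomb
array of small dielectric inclusions of high contrast. These are a two-term
expansion of the first two Bloch bands, an exact Dirac cone at \(K\) with an
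asymptotic formula for its slope, and the persistence of the cone for all
inclusion sizes outside a discrete set. All error terms are retained. We work
with the inverse of the Bloch operator, for which one min--max estimate yields
both the expansion and the cone. The lattice constant in the slope, previously
bounded away from zero by Ewald summation and interval arithmetic, is shown to
be an explicit multiple of an Euler product. No characteristic-value theory
and no numerical computation are needed.
\end{abstract}

\section{Introduction}

In a medium with honeycomb symmetry, two dispersion surfaces can meet in a
cone above a corner of the Brillouin zone. Such crossings, now called Dirac
points, appear in Wallace's model of graphite \cite{Wallace}. In optics they
are responsible for conical diffraction \cite{Peleg} and underlie proposals
for one-way waveguides \cite{HaldaneRaghu}.

For Schr\"odinger operators, the basic rigorous result is due to Fefferman and
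Weinstein \cite{FW}. They split the fiber at \(K\) into three rotation sectors,
reduced the existence of a cone to the nonvanishing of one Fourier sum, and
continued the cone in a coupling constant. Berkolaiko and Comech \cite{BC}
recast the mechanism in terms of group representations, and Lee \cite{Lee}
treated point scatterers. For classical waves, there are results on
divergence-form operators \cite{LWZ,CW}, bubbles \cite{Bubbles} and
impenetrable obstacles \cite{LLZ}. Ammari, Fu and Li \cite{AFL} recently found
threefold crossings at zero quasi-momentum for a square lattice of dilute
high-contrast inclusions.

This paper concerns the model of Huang, Li and Liu \cite{HLL}, in which each
cell contains two dielectric inclusions of shape \(D\), size \(\eta\) and
contrast \(\tau\). Their proof, the only one we know, starts from a
Lippmann--Schwinger pencil that is nonlinear in the eigenvalue. It counts
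characteristic values by the Gohberg--Sigal theorem, performs one
Schur-complement reduction for the bands and another for the slope, and
certifies by interval arithmetic that a lattice constant \(c\) is nonzero.

Their results are as follows. Put
\begin{equation}\label{eq:delta}
 L=|\log\eta|,\qquad \delta=\frac1L+\frac1{\tau\eta^2L}.
\end{equation}
The small-inclusion, high-contrast regime is \(\eta<1\), \(\delta\to0\).
First, away from the reciprocal lattice, the two lowest Bloch eigenvalues,
multiplied by \(\tau\), satisfy
\[
 \hl_\pm(\xi)=\frac{2\pi}{|D|\eta^2L}
 \left[1-\frac{2\pi\mu_\mp(\xi)}{|D|L}+O\Big(\frac\delta L\Big)\right],
\]
where \(\mu_\pm(\xi)\) are the eigenvalues of an explicit \(2\times2\) matrix
(Theorem~\ref{thm:bands}). Second, these bands meet at \(K\) in a cone of slope
\(4\pi^2|c|(1+O(\delta))/(|D|\eta^2L^2)\), with \(c\ne0\)
(Theorem~\ref{thm:dirac}). Third, for fixed large \(\tau\) the crossing
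continues analytically in \(\eta\) until the inclusions touch, and it is a
nondegenerate Dirac point outside a closed discrete set of sizes
(Theorem~\ref{thm:continuation} and Corollary~\ref{coro:final}).

We prove all three statements, with three simplifications.
\begin{enumerate}
\item We keep the background medium inside the operator instead of
eliminating it. The problem is then linear and self-adjoint, and the operator
is a multiple of a rank-two projection plus a smaller term. A single min--max
lemma gives the bands. The same lemma gives the cone.
\item The slope is an absolutely convergent Fourier sum, which we evaluate by
replacing its source with a point mass. The resulting constant is
\[
 c=-\frac{27\sqrt3\,i}{32\pi^3}
 \prod_{\varpi}\Big(1-\frac{\overline\varpi}{|\varpi|^4}\Big)^{-1},
\]
where \(\varpi\) runs over the Eisenstein primes congruent to \(1\) modulo
\(3\). Hence \(c\neq0\). We have not seen this formula in the literature on
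Dirac points.
\item We apply Rellich's theorem in its standard form, which lists all
eigenvalues on a whole interval. The continuation then reduces to the identity
theorem, with no separate growth estimate or endpoint analysis.
\end{enumerate}
Several ingredients are borrowed. The symmetrized inverse is the
Birman--Schwinger device. Lemma~\ref{lem:minmax} is a quadratic residual bound
of the kind found in \cite{Stewart,Mathias}. The criterion for a cone and the
Fourier formula for its slope go back to \cite{FW}. The change of variables
and the product that detects exceptional sizes in Section~\ref{sec:cont} are
those of \cite{HLL}. No result of \cite{HLL} is assumed.

Section~\ref{sec:model} sets up the model and proves the min--max lemma.
Section~\ref{sec:asym} treats small inclusions, and Section~\ref{sec:cont}
treats the continuation. The constant \(c\) is evaluated in
Appendix~\ref{app:c}.

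\section{Model and preliminaries}\label{sec:model}

\subsection{Geometry and dielectric model}

Let \(\Lambda=\mathbb Z\mathbf e_1\oplus\mathbb Z\mathbf e_2\), where
\(\mathbf e_1=(\frac{\sqrt3}2,-\frac12)\) and
\(\mathbf e_2=(\frac{\sqrt3}2,\frac12)\). The cell
\(Y=\{s\mathbf e_1+t\mathbf e_2:s,t\in[-\frac12,\frac12)\}\) has area
\(\sqrt3/2\). The reciprocal lattice \(\Lambda^*\) is generated by
\(2\pi(1/\sqrt3,\pm1)\). Set
\[
 K=2\pi\Big(\frac1{\sqrt3},\frac13\Big),\quad
 z_1=-z_2=\Big(\frac{\sqrt3}6,0\Big),\quad d=z_1-z_2,\quad
 \omega=e^{2\pi i/3}.
\]
Let \(R\) be the clockwise rotation by \(2\pi/3\) about the origin, and let
\(\rho(x)=q+R(x-q)\) with \(q=(-\sqrt3/2,0)\). Then \(RK-K\in\Lambda^*\),
\(e^{iK\cdot\mathbf e_1}=\omega\), and
\begin{equation}\label{eq:rho}
 \rho^{-1}z_1=z_1-2\mathbf e_1,\qquad
 \rho^{-1}z_2=z_2-\mathbf e_1,\qquad
 \rho^{-1}(-x)=-\rho^{-1}x-3\mathbf e_1 .
\end{equation}

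Fix a bounded domain \(D\ni0\) with \(RD=D\). No regularity of \(\partial D\)
is required. The inclusions are the \(\Lambda\)-translates of
\[
 D_{\eta,1}=z_1+\eta D,\qquad D_{\eta,2}=z_2-\eta D,
\]
and we write \(D_\eta=D_{\eta,1}\cup D_{\eta,2}\). We take
\(0<\eta<\eta_{\mathrm c}\), where \(\eta_{\mathrm c}\) is the first size at
which the closures of two inclusions meet. The permittivity \(n=n_\eta\)
equals \(1+\tau\) on the inclusions and \(1\) elsewhere, with \(\tau>0\). It is
invariant under \(\Lambda\), \(\rho\) and \(x\mapsto-x\).

Let \(L^2_\xi\) and \(H^2_\xi\) be the spaces of locally \(L^2\), respectively
\(H^2\), functions with \(u(x+\ell)=e^{i\xi\cdot\ell}u(x)\) for
\(\ell\in\Lambda\). Functions on \(Y\) are extended by this rule, and
\(\langle f,g\rangle=\int_Y\overline fg\,dx\). The Bloch problem is
\[
 -\Delta u=\lambda nu,\qquad u\in H^2_\xi .
\]
Its eigenvalues \(\lambda_1(\xi)\le\lambda_2(\xi)\le\cdots\) are those of
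\(P_\xi=-n^{-1}\Delta\), which is self-adjoint in \(L^2(Y,n\,dx)\) and has
compact resolvent. An eigenfunction is \emph{normalized} if
\(\int_Yn|u|^2\,dx=1\).

\subsection{Preliminaries}

For \(f\in L^2_\xi\) and \(p\in\xi+\Lambda^*\), put
\(\widehat f(p)=\int_Yfe^{-ip\cdot x}\,dx\). If \(\xi\notin\Lambda^*\), the
inverse \(\cG_\xi\) of \(-\Delta\) on \(L^2_\xi\) multiplies \(\widehat f(p)\)
by \(|p|^{-2}\). Its kernel is \(G^\xi(x-y)\), where
\[
 G^\xi(x)=\frac1{|Y|}\sum_{p\in\xi+\Lambda^*}\frac{e^{ip\cdot x}}{|p|^2}
 \quad\text{in }L^2(Y).
\]
The map \(u\mapsto\sqrt n\,u\) turns \(P_\xi^{-1}=\cG_\xi n\) into the positive
compact operator
\begin{equation}\label{eq:S}
 \cS_\xi=\sqrt n\,\cG_\xi\sqrt n\quad\text{on }L^2_\xi .
\end{equation}
Thus \(\cS_\xi\) has eigenvalues \(1/\lambda_j(\xi)\), and its unit
eigenvectors are \(\sqrt n\,u\) with \(u\) a normalized eigenfunction.

Let \(\Xi\subset\mathbb R^2\) be a set at positive distance from
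\(\Lambda^*\). The norms \(\|\cG_\xi\|\) and \(\|G^\xi\|_{L^2(Y)}\) are bounded
for \(\xi\in\Xi\). The function \(G^\xi(x)+\frac1{2\pi}\log|x|\) is harmonic in
the unit disc, which contains \(\pm d\). Interior estimates therefore give,
uniformly on \(\Xi\) as \(x\to0\),
\begin{equation}\label{eq:Glocal}
 G^\xi(x)=-\frac{\log|x|}{2\pi}+r_\xi+O(|x|),\qquad
 G^\xi(\pm d+x)=G^\xi(\pm d)+O(|x|),
\end{equation}
with \(r_\xi\) and \(G^\xi(\pm d)\) bounded. Since
\(G^{-\xi}(x)=G^\xi(-x)=\overline{G^\xi(x)}\), the number \(r_\xi\) is real and
even in \(\xi\).

We also need the behavior near \(K\). The series
\[
 e^{-i\xi\cdot x}G^\xi(x)-e^{-iK\cdot x}G^K(x)
 =\frac1{|Y|}\sum_{k\in\Lambda^*}e^{ik\cdot x}
 \Big(\frac1{|k+\xi|^2}-\frac1{|k+K|^2}\Big)
\]
and all its \(\xi\)-derivatives have terms of size \(O(|k|^{-3})\). Hence
\(r_\xi\) and \(G^\xi(d)\) are smooth in \(\xi\). Rotating the Fourier series
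gives \(G^{K+Rh}(Rx)=G^{K+h}(x)\). So \(r_{K+Rh}=r_{K+h}\), and the gradient of
\(r_\xi\) vanishes at \(K\). Moreover, \(R^{-1}d=d-\mathbf e_1\) gives
\(G^K(d)=\overline\omega\,G^K(d)\), so \(G^K(d)=0\). Differentiating the series
now yields
\begin{equation}\label{eq:c}
 \nabla_\xi G^\xi(d)\big|_{\xi=K}
 =-\frac2{|Y|}\sum_{p\in K+\Lambda^*}\frac{p\,e^{ip\cdot d}}{|p|^4}
 =c\begin{pmatrix}1\\i\end{pmatrix},\qquad c\ne0,
\end{equation}
where the second equality and \(c\ne0\) are proved in Appendix~\ref{app:c}.

The following lemma is our only perturbation tool in Section~\ref{sec:asym}.
Eigenvalues are always counted with multiplicity.

\begin{lem}\label{lem:minmax}
Let \(A\ge0\) be a compact operator on an infinite-dimensional Hilbert space.
Let \(b>0\) be a double eigenvalue of \(A\), with eigenprojection \(\Pi\), at
distance \(\gamma\) from the rest of the spectrum. Let \(W\) be compact and
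self-adjoint with \(\|W\|\le\gamma/4\), and let \(m_-\le m_+\) be the
eigenvalues of \(\Pi W\Pi\) on \(\operatorname{Ran}\Pi\). Then \(A+W\) has
exactly two eigenvalues \(\sigma_-\le\sigma_+\) in
\((b-\gamma/2,b+\gamma/2)\), and
\[
 |\sigma_\pm-b-m_\pm|\le s:=4\|W\Pi\|^2/\gamma .
\]
\end{lem}

\begin{proof}
By the min--max principle, adding \(W\) moves each ordered eigenvalue by at
most \(\gamma/4\). This gives the count, and shows that \(\sigma_\pm\) occupy
the two positions that \(b\) has in the decreasing list for \(A\). For
\(f_0\in\operatorname{Ran}\Pi\) and \(f_1\in\ker\Pi\),
\[
 2|\langle f_1,Wf_0\rangle|\le s\|f_0\|^2+\tfrac\gamma4\|f_1\|^2 .
\]
Hence \(B_-\le A+W\le B_+\), where
\[
 B_\pm=(b+\Pi W\Pi\pm s)\oplus(A|_{\ker\Pi}\pm\gamma/2).
\]
Since \(s\le\gamma/4\), the first block has its spectrum in
\([b-\gamma/2,b+\gamma/2]\). The shift in the second block moves no spectral
point into the interior of this interval. So the eigenvalues of the first
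block occupy the same two positions for \(B_\pm\), and the min--max principle
gives the estimate.
\end{proof}

\section{Small-inclusion asymptotics}\label{sec:asym}

In this section \(\eta<1\), and the parameter \(\delta\) of \eqref{eq:delta} is
below a threshold depending only on \(D\) and \(\Xi\). In particular, \(\eta\)
is small and \(\overline{D_\eta}\subset\operatorname{int}Y\). Constants in
\(O(\cdot)\) depend only on \(D\) and \(\Xi\) unless a subscript says
otherwise. We write
\[
 \beta=\frac1{\tau\eta^2},\qquad b=\frac{|D|L}{2\pi},\qquad
 \hl_-=\tau\lambda_1,\qquad \hl_+=\tau\lambda_2 ,
\]
and note that \(1+\beta=\delta L\) and
\(\eta\le\eta^{1/2}\le1/L\le\delta\).

\subsection{Two eigenvalues near the leading scale}

Define \(\mu_\pm(\xi)=\kappa_\xi\pm|g(\xi)|\), where
\[
 \kappa_\xi=|D|r_\xi-\frac1{2\pi|D|}\int_D\int_D\log|X-X'|\,dX\,dX',
 \qquad g(\xi)=|D|G^\xi(d).
\]

\begin{thm}\label{thm:bands}
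Uniformly for \(\xi\in\Xi\),
\begin{equation}\label{eq:bands}
 \hl_\pm(\xi)=\frac{2\pi}{|D|\eta^2L}
 \left[1-\frac{2\pi\mu_\mp(\xi)}{|D|L}
 +O\Big(\frac1{L^2}+\frac1{\tau\eta^2L^2}\Big)\right],
\end{equation}
and \(\lambda_2(\xi)/\lambda_3(\xi)=O(\delta)\). The corresponding
eigenfunctions, restricted to \(D_\eta\) and scaled to unit norm in
\(L^2(D_\eta)\), lie within \(O(L^{-1}+\beta L^{-2})\) of the space of
functions that are constant on each inclusion.
\end{thm}

\begin{proof}
Put \(w=(n/(1+\tau))^{1/2}\). Then \(w=1\) on \(D_\eta\) and
\(w\le\eta\sqrt\beta\) on \(Y\setminus D_\eta\). By \eqref{eq:S}, the
eigenvalues \(\sigma\) of
\[
 T=\eta^{-2}\,w\,\cG_\xi\,w
\]
are related to the Bloch eigenvalues by
\begin{equation}\label{eq:sigma}
 (1+\tau)\eta^2\lambda\sigma=1 .
\end{equation}
Let \(\chi\) be the indicator of \(D_\eta\) and \(\chi'=1-\chi\). Let \(\Pi\)
be the orthogonal projection onto the span of the unit vectors
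\(\phi_j=\eta^{-1}|D|^{-1/2}\mathbf 1_{D_{\eta,j}}\), \(j=1,2\). Set
\(W=T-b\Pi\).

Parametrize the inclusions by \(z_1+\eta X\) and \(z_2-\eta X\), \(X\in D\). By
\eqref{eq:Glocal}, the kernel of \(W\) on \(D_{\eta,j}\times D_{\eta,k}\) is
\(\eta^{-2}\) times
\[
 -\frac{\log|X-X'|}{2\pi}+r_\xi+O(\eta)\quad(j=k),\qquad
 G^\xi(z_j-z_k)+O(\eta)\quad(j\ne k).
\]
So \(\chi W\chi\) has bounded Hilbert--Schmidt norm and, in the basis
\(\phi_1,\phi_2\),
\[
 \Pi W\Pi=\begin{pmatrix}\kappa_\xi&g(\xi)\\
 \overline{g(\xi)}&\kappa_\xi\end{pmatrix}+O(\eta).
\]
The Hilbert--Schmidt norm of \(\cG_\xi\chi\) is
\(|D_\eta|^{1/2}\|G^\xi\|_{L^2(Y)}=O(\eta)\), and \(\|\cG_\xi\|=O(1)\).
Therefore
\begin{equation}\label{eq:blocks}
 \|\chi W\chi\|=O(1),\qquad \|\chi'W\chi\|=O(\sqrt\beta),\qquad
 \|\chi'W\chi'\|=O(\beta).
\end{equation}
Both \(\|W\|\) and \(\|W\Pi\|^2\) are thus \(O(1+\beta)=O(\delta b)\).
Lemma~\ref{lem:minmax}, with \(A=b\Pi\) and \(\gamma=b\), shows that the two
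largest eigenvalues of \(T\) are
\[
 \sigma_\pm=b+\mu_\pm(\xi)+O(\delta).
\]
All the others are at most \(\|W\|=O(\delta b)\), which gives the bound on
\(\lambda_2/\lambda_3\). Inserting \(\sigma_\mp\) in \eqref{eq:sigma} and using
\(1/\tau=\beta\eta^2\le\delta/L\), we obtain \eqref{eq:bands}.

Finally, let \(Tf=\sigma f\) with \(\sigma=\sigma_\pm\) and \(\|f\|=1\). Write
\(f=\Pi f+f_{\rm in}+f_{\rm out}\), where \(f_{\rm out}=\chi'f\). Then
\(\sigma f_{\rm out}=\chi'Wf\) and \(\sigma f_{\rm in}=(\chi-\Pi)Wf\), so
\eqref{eq:blocks} gives
\[
 \sigma\|f_{\rm out}\|\le C\sqrt\beta+C\beta\|f_{\rm out}\|,\qquad
 \sigma\|f_{\rm in}\|\le C+C\sqrt\beta\,\|f_{\rm out}\|.
\]
Since \(\sigma\ge b/2\) and \(\beta\le\delta L\), it follows that
\begin{equation}\label{eq:vector}
 \|f_{\rm out}\|=O(\sqrt\beta/L),\qquad
 \|f_{\rm in}\|=O(L^{-1}+\beta L^{-2}).
\end{equation}
Both are \(O(\delta)\). On \(D_\eta\) the Bloch eigenfunction is a constant
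multiple of \(f\), so the last assertion follows.
\end{proof}

\subsection{The Dirac cone at \texorpdfstring{\(K\)}{K}}

On \(L^2_K\) define
\[
 \sR u=u\circ\rho^{-1},\qquad (\sP u)(x)=\overline{u(-x)}.
\]
The unitary \(\sR\) and the antiunitary \(\sP\) commute with \(\Delta\) and
with \(\sqrt n\). By \eqref{eq:rho} they also commute with each other. Hence
the sectors \(\cH_j=\ker(\sR-\omega^j)\), \(j=0,1,2\), reduce \(P_K\) and
\(\cS_K\), and \(\sP\) exchanges \(\cH_1\) and \(\cH_2\). Since
\(\widehat{\sP u}=\overline{\widehat u}\), we can write
\begin{equation}\label{eq:theta}
 \vartheta(u):=-2i\langle u,\partial_1\sP u\rangle
 =\frac2{|Y|}\sum_{p\in K+\Lambda^*}p_1\,\overline{\widehat u(p)}^{\,2},
 \qquad u\in H^2_K .
\end{equation}
Following \cite{HLL}, we call \((\lambda,\eta)\) \emph{good} if
\begin{enumerate}
\item[(i)] \(\lambda\) is a simple eigenvalue of \(P_K\) in \(\cH_1\), with
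normalized eigenfunction \(u\);
\item[(ii)] \(\lambda\) is not an eigenvalue of \(P_K\) in \(\cH_0\);
\item[(iii)] \(\vartheta(u)\ne0\).
\end{enumerate}
The next proposition holds for every \(\tau>0\) and
\(\eta\in(0,\eta_{\mathrm c})\). It says that a good pair is a nondegenerate
Dirac point.

\begin{prop}\label{prop:criterion}
If {\rm(i)} and {\rm(ii)} hold, then \(\lambda\) is a double eigenvalue of
\(P_K\). For small \(h\), the two eigenvalues of \(P_{K+h}\) near \(\lambda\)
are
\[
 \lambda\pm|\vartheta(u)|\,|h|+O_{\tau,\eta,\lambda}(|h|^2).
\]
\end{prop}

\begin{proof}
The eigenspace is spanned by \(u_1=u\in\cH_1\) and \(u_2=\sP u\in\cH_2\).
Conjugation by \(e^{ih\cdot x}\) turns \(\cS_{K+h}\) into an operator
\(\cS_K+W\) on \(L^2_K\). Here \(W=\sqrt n\,M\sqrt n\), and \(M\) is the
Fourier multiplier
\[
 |p+h|^{-2}-|p|^{-2}=-2\,h\cdot p\,|p|^{-4}+O(|h|^2),
\]
with an error uniform in \(p\in K+\Lambda^*\). Thus \(\|W\|=O(|h|)\). Since
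\(\lambda\,\widehat{nu_j}=|p|^2\widehat u_j\), Parseval's identity gives
\[
 \langle\sqrt n\,u_j,W\sqrt n\,u_k\rangle
 =-\lambda^{-2}\,h\cdot v_{jk}+O(|h|^2),\qquad
 v_{jk}:=-2i\langle u_j,\nabla u_k\rangle\in\mathbb C^2 .
\]
The identity \(\nabla(\sR u)=R\,(\nabla u)\circ\rho^{-1}\) implies
\(Rv_{jk}=\omega^{k-j}v_{jk}\). The matrix \(R\) fixes no nonzero vector, and
its \(\omega\)-eigenspace is spanned by \((1,i)^T\). Hence \(v_{11}=v_{22}=0\)
and \(v_{12}=\vartheta(u)(1,i)^T\). By Lemma~\ref{lem:minmax}, the eigenvalues
of \(\cS_{K+h}\) near \(\lambda^{-1}\) are
\(\lambda^{-1}\pm\lambda^{-2}|\vartheta(u)||h|+O(|h|^2)\). Taking reciprocals
completes the proof.
\end{proof}

We return to small \(\delta\), and take \(\Xi=\{K+h:|h|\le1\}\).

\begin{thm}\label{thm:dirac}
We have \(\lambda_1(K)=\lambda_2(K)\), and \((\lambda_1(K),\eta)\) is good. The
common value \(\hl_0=\hl_\pm(K)\) is given by \eqref{eq:bands} with
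\(\mu_\pm(K)=\kappa_K\). As \(h\to0\),
\begin{equation}\label{eq:cone}
 \hl_\pm(K+h)=\hl_0\pm v|h|+O_{\tau,\eta}(|h|^2),\qquad
 v=\frac{4\pi^2|c|}{|D|\eta^2L^2}\bigl(1+O(\delta)\bigr)>0 .
\end{equation}
Moreover, uniformly for \(|h|\le1\),
\begin{equation}\label{eq:uniform}
 \hl_\pm(K+h)=\hl_0\pm\frac{4\pi^2|c|}{|D|\eta^2L^2}\,|h|
 +O\Big(\frac{|h|^2+\delta}{\eta^2L^2}\Big).
\end{equation}
\end{thm}

\begin{proof}
We use the notation of the proof of Theorem~\ref{thm:bands}, with \(\xi=K\). By
\eqref{eq:rho}, \(\sR\phi_1=\omega^{-2}\phi_1\). So \(\phi_1\in\cH_1\) and
\(\phi_2=\sP\phi_1\in\cH_2\). Since \(\langle\phi_1,T\phi_1\rangle>b/2\), the
operator \(T\) has a unit eigenvector \(f\in\cH_1\) with eigenvalue
\(\sigma>b/2\). The vector \(\sP f\in\cH_2\) has the same eigenvalue. Only two
eigenvalues of \(T\) exceed \(b/2\), so \(\sigma=\sigma_-=\sigma_+\). This
proves (i) and (ii) for \(\lambda=\lambda_1(K)=\lambda_2(K)\) and
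\(u=f/\sqrt n\). Also \(g(K)=0\), so \(\mu_\pm(K)=\kappa_K\).

We now compute \(\vartheta(u)\). As \(f\perp\phi_2\), we can choose the phase
of \(f\) so that \(\Pi f=a\phi_1\) with \(a\ge0\). By \eqref{eq:vector},
\(a=1+O(\delta)\). The Cauchy--Schwarz inequality and \eqref{eq:vector} give
\[
 \|wf-\phi_1\|_{L^1(Y)}
 \le|D_\eta|^{1/2}\bigl(|1-a|+\|f_{\rm in}\|\bigr)
 +|Y|^{1/2}\eta\sqrt\beta\,\|f_{\rm out}\|=O(\eta\delta).
\]
On \(D_{\eta,1}\) we have
\(|e^{-ip\cdot x}-e^{-ip\cdot z_1}|\le\min(2,C\eta|p|)\). Hence
\(F(p):=\widehat{wf}(p)/(\eta|D|^{1/2})\) is uniformly bounded, and
\[
 F(p)=e^{-ip\cdot z_1}+O\bigl(\delta+(\eta|p|)^{1/2}\bigr).
\]
The eigenvalue equation reads
\(|p|^2\widehat u=\lambda\,\widehat{nu}=\lambda(1+\tau)^{1/2}\,\widehat{wf}\).
Insert it in \eqref{eq:theta} and use \eqref{eq:sigma}, then \eqref{eq:c}.
Since \(2z_1=d\), \(\eta^{1/2}\le\delta\) and \(\sum|p|^{-5/2}<\infty\), we get
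\[
 \vartheta(u)=\frac{\lambda|D|}{\sigma}\cdot\frac2{|Y|}
 \sum_{p\in K+\Lambda^*}\frac{p_1}{|p|^4}\,\overline{F(p)}^{\,2}
 =\frac{\lambda|D|}{\sigma}\bigl(-c+O(\delta)\bigr).
\]
As \(c\ne0\), this proves (iii). Proposition~\ref{prop:criterion} now gives
\eqref{eq:cone} with \(v=\tau|\vartheta(u)|\), because
\(\sigma=b(1+O(\delta))\) and \(\tau\lambda=(1+O(\delta))/(\eta^2b)\).

Finally, \(\nabla_\xi r_\xi|_{\xi=K}=0\) and \eqref{eq:c} give
\(\mu_\pm(K+h)=\kappa_K\pm|D||c||h|+O(|h|^2)\). Subtracting \eqref{eq:bands} at
\(K\) from \eqref{eq:bands} at \(K+h\) yields \eqref{eq:uniform}.
\end{proof}

\section{Continuation in the inclusion size}\label{sec:cont}

From now on \(\tau>0\) is fixed and \(\eta\) ranges over
\((0,\eta_{\mathrm c})\).

\subsection{Fixed-domain operators and Rellich branches}

We use the following classical theorem
\cite[Chapter~VII, Theorem~3.9]{Kato}.

\begin{thm}[Rellich]\label{thm:rellich}
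Let \(H(t)\) be defined for \(t\) in a complex neighborhood of a real interval
\(I\). Suppose that the \(H(t)\) are closed operators with a common domain and
compact resolvent, that \(H(t)\varphi\) is holomorphic for each \(\varphi\) in
this domain, and that \(H(t)^*=H(\bar t)\). Then there are real-analytic
scalars \(\nu_m(t)\) and vectors \(\varphi_m(t)\) on \(I\) such that
\(H(t)\varphi_m(t)=\nu_m(t)\varphi_m(t)\) and the \(\varphi_m(t)\) form an
orthonormal basis for every \(t\in I\).
\end{thm}

\begin{lem}\label{lem:chart}
Every \(\eta_*\in(0,\eta_{\mathrm c})\) lies in an open interval \(I\) with the
following properties. For \(j=0,1\), the eigenvalues of \(P_K\) in \(\cH_j\)
are listed with multiplicity by real-analytic functions \(\lambda_{j,m}\),
\(m\ge1\), on \(I\). Normalized eigenfunctions \(u_m(\eta)\in\cH_1\) for
\(\lambda_{1,m}(\eta)\) can be chosen so that \(\vartheta(u_m(\eta))\) is real
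analytic. In each sector, the eigenvalues arranged in increasing order are
continuous on \(I\).
\end{lem}

\begin{proof}
Choose an \(R\)-invariant real function \(\psi\in C_c^\infty(\mathbb R^2)\)
equal to \(1\) on \(\eta_*\overline D\), such that the sets
\(\ell\pm(z_1+\operatorname{supp}\psi)\), \(\ell\in\Lambda\), are pairwise
disjoint. Put
\begin{gather*}
 V_1(x)=\sum_{z\in z_1+\Lambda}\psi(x-z)\,(x-z),\\
 \Phi_\eta(x)=x+\Big(\frac\eta{\eta_*}-1\Big)\bigl(V_1(x)-V_1(-x)\bigr).
\end{gather*}
For \(\eta\) near \(\eta_*\), the map \(\Phi_\eta\) is a diffeomorphism of the
plane. It commutes with lattice translations, with \(\rho\) and with
\(x\mapsto-x\). It dilates each inclusion of size \(\eta_*\) to size \(\eta\),
so \(n_\eta\circ\Phi_\eta=n_{\eta_*}\).

Let \(J=\det D\Phi_\eta\) and \(Uu=J^{1/2}\,u\circ\Phi_\eta\). The operator
\(U\) is unitary on \(L^2_K\), and also from \(L^2(Y,n_\eta\,dx)\) to
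\(L^2(Y,n_{\eta_*}dx)\). It preserves \(H^2_K\) and commutes with \(\sR\) and
\(\sP\). The operators
\[
 \mathcal D_k=U\partial_kU^{-1}
 =J^{1/2}\bigl[(D\Phi_\eta)^{-T}\nabla\bigr]_kJ^{-1/2},\qquad k=1,2,
\]
have smooth periodic coefficients that extend holomorphically in \(\eta\).
Hence
\[
 H(\eta)=UP_KU^{-1}=-n_{\eta_*}^{-1}(\mathcal D_1^2+\mathcal D_2^2)
\]
is a holomorphic family of bounded maps \(H^2_K\to L^2_K\). It is invertible at
\(\eta_*\), so \(H(\eta)^{-1}:L^2_K\to H^2_K\) exists and is holomorphic in a
disc about \(\eta_*\). In particular, \(H(\eta)\) is closed and has compact
resolvent. For real \(\eta\) it is self-adjoint in \(L^2(Y,n_{\eta_*}dx)\) and
commutes with \(\sR\).

Theorem~\ref{thm:rellich} therefore applies in each sector and provides the
\(\lambda_{j,m}\). The eigenvectors
\(\varphi_m=\lambda_{1,m}H(\eta)^{-1}\varphi_m\) in \(\cH_1\) are analytic with
values in \(H^2_K\). For \(u_m=U^{-1}\varphi_m\), it follows that
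\(\vartheta(u_m)=-2i\langle\varphi_m,\mathcal D_1\sP\varphi_m\rangle\) is real
analytic. The ordered eigenvalues are continuous because \(H(\eta)^{-1}\) is
continuous in norm.
\end{proof}

\subsection{Global continuation}

\begin{thm}\label{thm:continuation}
Let \(\tau>0\), and let \((z_s,\eta_s)\) be a good pair. Then there is a
real-analytic function \(\lambda\) on \((0,\eta_{\mathrm c})\) such that
\(\lambda(\eta_s)=z_s\) and each \(\lambda(\eta)\) is an eigenvalue of \(P_K\)
in \(\cH_1\). The set \(\mathcal C_\tau\) of sizes \(\eta\) for which
\((\lambda(\eta),\eta)\) is not good is closed and discrete in
\((0,\eta_{\mathrm c})\).
\end{thm}

\begin{proof}
Call a real-analytic function on an open interval a \emph{branch} if its values
are eigenvalues in \(\cH_1\). Suppose that the domain \(I'\) of a branch
\(\lambda\) meets an interval \(I\) from Lemma~\ref{lem:chart}. The countably
many sets \(\{\lambda=\lambda_{1,m}\}\) cover \(I\cap I'\), so one of them is
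uncountable. By the identity theorem, \(\lambda=\lambda_{1,m}\) on
\(I\cap I'\), and \(\lambda\) extends to a branch on \(I\cup I'\). Consequently
the maximal extension of the branch through \((z_s,\eta_s)\) has no endpoint in
\((0,\eta_{\mathrm c})\).

Now fix \(\eta_*\), and write \(\lambda=\lambda_{1,m}\) near \(\eta_*\). Let
\(\nu_1,\dots,\nu_N\) be those \(\lambda_{j,k}\) with \((j,k)\ne(1,m)\) that
equal \(\lambda\) at \(\eta_*\). By continuity of the ordered eigenvalues, for
\(\eta\) near \(\eta_*\) the functions \(\lambda,\nu_1,\dots,\nu_N\) account
for all eigenvalues in \(\cH_0\oplus\cH_1\) near \(\lambda(\eta_*)\). So, near
\(\eta_*\), the set \(\mathcal C_\tau\) is the zero set of the real-analytic
function
\[
 \vartheta(u_m(\eta))\prod_{k=1}^N\bigl(\lambda(\eta)-\nu_k(\eta)\bigr).
\]
Thus \(\mathcal C_\tau\) is closed in \((0,\eta_{\mathrm c})\), and each of its
accumulation points there is an interior point. The set of these accumulation
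points is therefore both open and closed. It does not contain \(\eta_s\), so it
is empty.
\end{proof}

\begin{coro}\label{coro:final}
For every sufficiently large \(\tau\), the Dirac point of
Theorem~\ref{thm:dirac} lies on a real-analytic eigenvalue branch defined on
\((0,\eta_{\mathrm c})\). This branch is a nondegenerate Dirac point at \(K\)
for all \(\eta\) outside a relatively closed discrete set.
\end{coro}

\begin{proof}
For \(\eta_s=\tau^{-1/2}\) we have \(\delta=4/\log\tau\). So
Theorem~\ref{thm:dirac} provides a good pair when \(\tau\) is large. Apply
Theorem~\ref{thm:continuation} and Proposition~\ref{prop:criterion}.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:bands} recovers Theorem~3.1 and Proposition~3.2 of \cite{HLL},
whose characteristic values are the numbers \(\hl_\pm\).
Theorem~\ref{thm:dirac} recovers their Corollary~3.3, Theorem~3.4 and
Remark~3.5, and Section~\ref{sec:cont} recovers their Theorem~4.1 and its
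consequence for large contrast. The parameter regime and the remainders are
unchanged, and the \(C^2\) assumption on \(\partial D\) is not needed. The
asymptotic analysis rests on the three block estimates \eqref{eq:blocks}, and
the nondegeneracy of the cone rests on unique factorization in
\(\mathbb Z[\omega]\).

\begin{appendices}
\section{Evaluation and nonvanishing of \texorpdfstring{\(c\)}{c}}\label{app:c}

Let \(\mathcal O=\mathbb Z[\omega]\) and \(S=1+3\mathcal O\).

\begin{prop}
The sum in \eqref{eq:c} equals \(c\,(1,i)^T\), where
\[
 c=-\frac{27\sqrt3\,i}{32\pi^3}\,Z,\qquad
 Z=\sum_{\alpha\in S}\frac{\overline\alpha}{|\alpha|^4}
 =\prod_{\varpi\in S\text{ prime}}
 \Big(1-\frac{\overline\varpi}{|\varpi|^4}\Big)^{-1}\ne0 .
\]
\end{prop}

\begin{proof}
Identify \(\mathbb R^2\) with \(\mathbb C\), and put \(p_*=RK=-4\pi i/3\). Then
\(\Lambda^*=\frac{4\pi}{\sqrt3}\mathcal O\) and
\(K+\Lambda^*=p_*(1+\sqrt{-3}\,\mathcal O)\). The set
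\(1+\sqrt{-3}\,\mathcal O\) consists of the three classes of
\(1,\omega,\omega^2\) modulo \(3\). So each \(p\in K+\Lambda^*\) is uniquely of
the form
\[
 p=\omega^jp_*\alpha,\qquad j\in\{0,1,2\},\quad\alpha\in S .
\]
We have \(p\cdot d=\operatorname{Re}p/\sqrt3\). This is \(0\), \(2\pi/3\),
\(-2\pi/3\) at \(p_*\), \(\omega p_*\), \(\omega^2p_*\), respectively, and it
lies in \(2\pi\mathbb Z\) on \(3p_*\mathcal O=4\pi i\,\mathcal O\). Hence
\(e^{ip\cdot d}=\omega^j\). Summing first over \(j\), we find
\[
 \sum_p\frac{p\,e^{ip\cdot d}}{|p|^4}=0,\qquad
 \sum_p\frac{\overline p\,e^{ip\cdot d}}{|p|^4}
 =\frac{3\,\overline{p_*}}{|p_*|^4}\,Z=3i\Big(\frac3{4\pi}\Big)^3Z,
\]
where \(p\) is read as a complex number. The coordinates of \(p\) are
\(p_1=(\overline p+p)/2\) and \(p_2=i(\overline p-p)/2\), and
\(|Y|=\sqrt3/2\). This gives the form \(c\,(1,i)^T\) and the value of \(c\).

The ring \(\mathcal O\) has unique factorization, and its six units represent
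the six invertible classes modulo \(3\) \cite[Chapters~1 and~9]{IR}. So each
prime not dividing \(3\) has exactly one associate in \(S\), and each element
of \(S\) is a product of primes of \(S\) in exactly one way. The function
\(\alpha\mapsto\overline\alpha/|\alpha|^4\) is completely multiplicative and
absolutely summable on \(S\). Its sum therefore equals the Euler product. This
product converges absolutely and has no zero factor, so \(Z\ne0\).
\end{proof}

\begin{remark}\upshape
The number \(Z\) is the value at \(s=2\) of the Hecke \(L\)-series
\(\sum_{\alpha\in S}\overline\alpha\,|\alpha|^{-2s}\). The last step is the
classical argument that such a series has no zeros where it converges
absolutely. As a check, not used above, the terms with \(|\alpha|^2\le37\) sum
to about \(0.879\). This gives \(c\approx-0.0414\,i\), in agreement with the
value computed in \cite[Appendix~A]{HLL}.
\end{remark}
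\end{appendices}

\end{document}
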